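\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\poly}{\mathrm{poly}(N)}

\title{Finite-connectivity corrections to Shannon's bound\\ in Sourlas codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the noise threshold of Sourlas' codes, with $K$ message bits per check and $C$ checks per bit, on the binary symmetric channel. The results hold for large finite $K$, at non-zero rate, and at every decoding temperature from zero up to Nishimori's. The replica method predicts that the threshold tends to Shannon's noise level as $K\to\infty$. We prove this and find the exact leading correction. It is positive, of order $B^C/\sqrt C$ where $B$ is the Bhattacharyya parameter of the channel, and is given by a single-spin average. The correction decreases strictly on cooling, so the phase boundary is reentrant and maximum likelihood decoding fails at noise levels where optimal bitwise decoding still succeeds. For odd $K$ we also show that the bit error rate below the threshold is, to leading order, the smallest that the connectivity allows. No replica assumption is used.
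\end{abstract}

\section{Introduction}

A noisy channel can be used reliably at any rate below its capacity \cite{shannon}, but the codes in Shannon's argument have no structure. It is natural to ask what changes when each transmitted bit may depend on only a few message bits. Sourlas \cite{sourlas} observed that codes of this kind are Ising spin glasses with many-body interactions. The question then concerns the position of a phase boundary.

We consider the regular codes of \cite{ks,vsk}. A uniformly random message $\xi\in\{\pm1\}^N$ is encoded into $M=\alpha N$ checks $\xi_a=\prod_{i\in a}\xi_i$. Each check $a$ contains $K$ bits and each bit enters $C$ checks, so the rate is $R=1/\alpha=K/C$. A binary symmetric channel flips each check with probability $p<1/2$ and delivers $J_a$. Its capacity is $I(p)=\ln2-h(p)$, with $h$ the binary entropy in nats, and Shannon's noise level $p_S$ is defined by $\alpha I(p_S)=\ln 2$.

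The receiver uses the Gibbs measure of
\begin{equation}
\mathcal H(S)=-\sum_aJ_aS_a,\qquad S_a=\prod_{i\in a}S_i,
\end{equation}
at inverse temperature
\begin{equation}
\beta=b\,\frac{\lambda}{2},\qquad \lambda=\ln\frac{1-p}{p},\qquad 1\le b\le\infty .
\end{equation}
The value $b=1$ is Nishimori's temperature $T_N$, where the Gibbs measure is the posterior and gives optimal bitwise decoding \cite{nishimori,rujan}. For $b=\infty$ the measure is uniform on the ground states, which is maximum likelihood decoding. Performance is measured by the magnetization $m(S)=N^{-1}\sum_i\xi_iS_i$. It is close to one in the ferromagnetic (FERRO) phase and close to zero in the spin glass (SG) and paramagnetic (PARA) phases.

Vicente, Saad and Kabashima \cite{vsk} studied this system by the replica method, describing the glass by the frozen solution of the random energy model \cite{derrida}. They found that for $K\to\infty$ at fixed rate the FERRO--SG boundary is the vertical line $p=p_S$. Their FERRO solution failed their stability test at low temperature, which left that part of the line in doubt. They also noticed that the computed threshold hardly moves when $K$ is finite.

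At Nishimori's temperature the theory has since become rigorous. Montanari's bound on the mutual information \cite{montanari} was shown to be exact in \cite{ckpz,vdbj,chlmpp}, in the form of a variational problem over distributions of cavity fields. That the resulting threshold lies strictly beyond $p_S$ is shown in \cite{dqi}, in the language of the condensation transition. These results use the identities of Bayesian inference, which are lost below $T_N$.

Less is known at lower temperatures. Exponentially small corrections to the random energy model were computed by Gardner \cite{gardner} for the fully connected glass. Ciliberti and M\'ezard \cite{cm} obtained them by the cavity method for the ground state of the diluted glass. A proof of the M\'ezard--Parisi variational formula for a class of diluted models of even arity has recently been announced \cite{mp}. For the fully connected model, which is a code of rate zero, Nishimori \cite{nishimori26} predicted a reentrant FERRO boundary. Pei \cite{pei} proved, with computer assistance, a two-temperature form of this prediction near the triple point. To our knowledge the boundary below $T_N$ has not been located rigorously at finite $K$ and non-zero rate.

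Here we locate it for all large $K$, odd or even, uniformly in the temperature. Let $L$ be the log-likelihood ratio of a bit sent $C$ times through the channel, let $B=2\sqrt{p(1-p)}$, and put $\eps=B(p_S)^C$, which is exponentially small in $K$. We prove that the transition takes place within $\eps^{8/7}$ of
\begin{equation}\label{eq:pK}
p_K(b)=p_S+\frac{G_b}{\alpha\lambda}\bigg|_{p=p_S},\qquad
G_b=\E\left[\ln(1+e^{-L})-(r-1-\ln r)\right],\qquad
r=\frac{(1+e^{-bL})^{1/b}}{1+e^{-L}} .
\end{equation}
The quantity $G_b$ is positive, of order $\eps/\sqrt C$, and strictly decreasing in $b$. The code therefore operates slightly beyond Shannon's noise level at every $T\le T_N$, with a small residual error rate, and the boundary is not vertical.

The paper is organized as follows. Section \ref{sec:naive} obtains (\ref{eq:pK}) from a naive single-spin picture. Section \ref{sec:eq} computes the free energies of the competing phases rigorously and proves the main result, Theorem \ref{thm:main}. The bit error rate is found in Section \ref{sec:dec}, and Section \ref{sec:concl} concludes. The longer calculations are in two appendices.

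\section{Naive Single-Spin Theory}\label{sec:naive}

\subsection{Weights and local fields}

The gauge transformation $S_i\mapsto\xi_iS_i$, $J_a\mapsto\xi_aJ_a$ turns the message into the configuration $\one$ of all ones. The couplings become independent, with $\Pp(J_a=-1)=p$. Put $\theta=1-2p$ and
\begin{equation}
u_a(S)=J_aS_a,\qquad W(S)=\prod_a\bigl(1+\theta u_a(S)\bigr),\qquad
\ell_i(S)=\sum_{a\ni i}u_a(S),\qquad L_i=\lambda\ell_i .
\end{equation}
The Gibbs measure is proportional to $W^b$, and flipping spin $i$ multiplies $W$ by $e^{-L_i}$. For a set $\cS$ of configurations define
\begin{equation}
Z_b(\cS)=\Bigl(\sum_{S\in\cS}W(S)^b\Bigr)^{1/b},\qquad \phi_b(\cS)=\frac1N\ln Z_b(\cS),
\end{equation}
with $Z_\infty=\max W$. Up to a common constant, $\phi_b$ is $-\lambda/2$ times the free energy per spin, so the phase with the larger $\phi_b$ dominates. Note that $Z_b\le Z_1$.

The variable $L$ in (\ref{eq:pK}) is $\lambda$ times a sum of $C$ independent couplings. It satisfies
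\begin{equation}\label{eq:sym}
\Pp(L=-x)=e^{-x}\,\Pp(L=x),\qquad \E e^{-L/2}=B^C .
\end{equation}
We write $F_b(L)=b^{-1}\ln(1+e^{-bL})$ and $F_\infty(L)=\max(-L,0)$, so that $r=e^{F_b-F_1}$. The function $r$ is even in $L$, and
\begin{equation}\label{eq:elem}
0\le F_b\le F_1\le\min(e^{-L},e^{-L/2}),\qquad 0\le 1-r\le e^{-|L|},\qquad G_b=\E[F_b+1-r].
\end{equation}

\subsection{Competing states}

This subsection is heuristic and is not used in the proofs. For large $C$ almost every spin in a low-lying state is held by a strong field. The few spins with $L_i$ of order one are far apart and fluctuate independently. The state around the message should therefore have
\[
\phi_b\simeq\alpha I(p)+\E F_b(L).
\]

The configurations unrelated to the message have total mean weight $2^N$. When they are grouped into states, each state has a value of $Z_b$ that is smaller than its value of $Z_1$ by the factor $\prod_ir(L_i)$. In a frozen glass a few states dominate, so the sum of $Z_b$ over states has the same exponential order as its largest term. Averaging this sum gives
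\[
\phi_b\simeq\ln2+\ln\E r\simeq\ln 2-\E(1-r).
\]
This is a one-step replica symmetry breaking estimate with Parisi parameter $1/b$. The two expressions agree when $\alpha I(p)=\ln2-G_b$, and expanding around $p_S$ gives (\ref{eq:pK}).

\section{Equilibrium}\label{sec:eq}

\subsection{The ensemble}

Fix $1<\alpha_0\le\alpha_1$ and let $\alpha\in[\alpha_0,\alpha_1]$. The positive constants $A,c$, which may change from line to line, and those implied by $O(\cdot)$ depend only on $\alpha_0,\alpha_1$. We write $\Ot(x)$ for $O(K^Ax)$. The number $K$ is large and fixed, and $N\to\infty$ through multiples of $2K$. The symbols $o(\cdot)$, $\poly$ and ``w.h.p.'' (with probability tending to one) refer to this limit.

Until Section \ref{sec:shannon}, and in the appendices, $p$ lies in the \emph{window} $|p-p_S|\le K\eps$. There
\begin{equation}\label{eq:window}
B^C=\eps\bigl(1+\Ot(\eps)\bigr),\qquad \alpha I(p)=\ln2-\alpha\lambda(p_S)(p-p_S)+\Ot(\eps^2).
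\end{equation}

Give each bit $C$ sockets and each check $K$ sockets, and match the two kinds uniformly at random. The code is \emph{simple} if no check contains a bit twice, and our ensemble is the matching conditioned on this event. The probability of being simple stays bounded away from zero as $N\to\infty$ \cite{wormald}, so statements that hold w.h.p.\ survive the conditioning. We therefore compute with the unconditioned matching, counting repetitions with multiplicity in $S_a$ and $\ell_i$. Two standard facts will be needed.

\begin{lemma}\label{lem:conc}
Let $\cS$ be a non-random set and $y>0$. If $\Pp(\phi_b(\cS)\ge x)\ge e^{-yN}$ for all large $N$, then $\phi_b(\cS)\ge x-A\sqrt{Cy}$ w.h.p. Likewise, if $\Pp(\phi_b(\cS)\le x)\ge e^{-yN}$, then $\phi_b(\cS)\le x+A\sqrt{Cy}$ w.h.p.
\end{lemma}

\begin{proof}
Changing one coupling, or exchanging two sockets, changes every $\ln W(S)$ by at most $2\lambda$. Azuma's inequality for the matching and the couplings (see \cite{wormald}) gives $\Pp(|\phi_b-\E\phi_b|\ge s)\le2\exp(-Ns^2/16\lambda^2C)$, and both statements follow.
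\end{proof}

\begin{lemma}\label{lem:iid}
Let some of the sockets carry marks from a finite set, with frequencies $\pi$, and let them be distributed uniformly at random among a set of checks. The mean of a non-negative function of the marks seen by these checks is at most $\poly$ times its mean for independent marks with law $\pi$.
\end{lemma}

\begin{proof}
The uniform arrangement is the independent one conditioned on having frequencies exactly $\pi$. That event has probability at least $1/\poly$.
\end{proof}

\subsection{Intermediate magnetizations}

Let $\Lambda$ be the set of spins equal to $-1$, and write $|\Lambda|=\delta N$, so that $m=1-2\delta$. A check is \emph{odd} if it meets $\Lambda$ an odd number of times. Then
\begin{equation}
\rho(\Lambda):=\frac{W(S)}{W(\one)}=\exp\Bigl(-\lambda\sum_{a\ \mathrm{odd}}J_a\Bigr).
\end{equation}
With $m_*=\eps^{1/3}$ and a small constant $\delta_0$, we divide the configurations into
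\[
\cF=\{\delta\le K^{-3}\},\quad \cI_1=\{K^{-3}<\delta\le\delta_0\},\quad
\cI_2=\{\delta>\delta_0,\ |m|>m_*\},\quad \cG=\{|m|\le m_*\}.
\]
For even $K$ we have $W(-S)=W(S)$. In that case we omit $m<-m_*$ from $\cI_2$, since this region is the mirror image of $m>m_*$. The next lemma is a union bound of Gallager's type \cite{gallager}.

\begin{lemma}\label{lem:crude}
For a suitable $\delta_0$, and for every value $m$ occurring in $\cI_2\cup\cG$,
\begin{equation}\label{eq:crude}
\E\sum_{\cI_1}\sqrt\rho\le\poly\,e^{-cN/K^2},\qquad
\E\sum_{S:\,m(S)=m}W(S)\le\poly\,2^Ne^{-Nm^2/4}.
\end{equation}
Consequently $Z_1(\cI_1\cup\cI_2)/W(\one)$ is w.h.p.\ exponentially small in $N$.
\end{lemma}

\begin{proof}
With independent sockets a check is odd with probability $(1-m^K)/2$, and $\E e^{-\lambda J/2}=B$. Lemma \ref{lem:iid} gives
\[
\E\sqrt\rho\le\poly\Bigl[1-\tfrac12(1-B)(1-m^K)\Bigr]^M\le\poly\,e^{-cN\min(K\delta,1)}
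\]
for $\delta\le1/2$. There are at most $e^{Nh(\delta)}$ sets of size $\delta N$. For $K^{-3}\le\delta\le1/K$ we have $h(\delta)\le\delta\ln(eK^3)\le cK\delta/2$. Choosing $\delta_0$ with $h(\delta_0)\le c/2$ covers the remaining range and proves the first bound.

In the same way $\E W(S)\le\poly(1+\theta^2m^K)^M$. In $\cI_2\cup\cG$ we have $\alpha\ln(1+\theta^2m^K)\le m^2/4$ for large $K$, while $h(\delta)\le\ln2-m^2/2$. This proves the second bound.

Finally $\sum\rho\le(\sum\sqrt\rho)^2$, and w.h.p.\ $N^{-1}\ln W(\one)=\alpha I(p)+o(1)=\ln2+\Ot(\eps)$. Since $m_*^2\gg\Ot(\eps)$, Markov's inequality gives the last statement.
\end{proof}

\subsection{Ferromagnetic solution}\label{sec:ferro}

\begin{proposition}\label{prop:F}
W.h.p.\ $\phi_b(\cF)=\alpha I(p)+\E F_b(L)+O(\eps^{7/6})$.
\end{proposition}

\begin{proof}
\emph{Expansion.} As for expander codes \cite{ss}, w.h.p.
\begin{equation}\label{eq:exp}
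\text{every $\Lambda$ with $|\Lambda|\le K^{-3}N$ has at least $\tfrac9{10}C|\Lambda|$ odd checks.}
\end{equation}
To see this, let $|\Lambda|=n=\delta N$ and reveal the $Cn$ sockets of $\Lambda$ in turn. Each falls in a check that was already hit with probability at most $2K\delta$. After $j$ such collisions at least $Cn-2j$ checks are hit exactly once, so a failure needs $j>Cn/20$. This has probability at most $2^{Cn}(2K\delta)^{Cn/20}\le\delta^{Cn/40}$. Multiplying by $(e/\delta)^n$ leaves at most $(n/N)^{2n}$, whose sum over $1\le n\le K^{-3}N$ tends to zero.

Fix a simple code satisfying (\ref{eq:exp}). Each $L_i(\one)$ has the law of $L$ and is independent of all but $CK$ of the others. Empirical averages over these fields therefore converge in probability to their means.

\emph{Upper bound.} Call two bits adjacent if they share a check. Then $\rho(\Lambda)$ is the product of $\rho(\gamma)$ over the connected components $\gamma$ of $\Lambda$. Hence $Z_b(\cF)^b\le W(\one)^b\prod_\gamma(1+\rho(\gamma)^b)$, where the product runs over all connected sets of size at most $K^{-3}N$. Using $b^{-1}\ln(1+\rho^b)\le\sqrt\rho$,
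\[
\ln Z_b(\cF)\le\ln W(\one)+\sum_iF_b(L_i)+\sum_{|\gamma|\ge2}\sqrt{\rho(\gamma)} .
\]
A bit belongs to at most $(eCK)^n$ connected sets of size $n$, so (\ref{eq:exp}) gives
\begin{equation}\label{eq:drop}
\E\sum_{|\gamma|\ge2}|\gamma|\sqrt{\rho(\gamma)}\le N\sum_{n\ge2}\bigl(eCKB^{9C/10}\bigr)^n=N\,\Ot(B^{9C/5}).
\end{equation}
By Markov's inequality the upper bound holds with probability bounded away from zero. By Lemma \ref{lem:conc} it then holds w.h.p.

\emph{Lower bound.} For any code and any $S$, call a bit and its sockets \emph{soft} if $L_i(S)\le\tau$, where $e^\tau=\eps^{-1/2}$. Let $\Pi(S)$ be the number of ordered pairs of soft sockets that lie in a common check. Flips of the soft bits that belong to no such pair act multiplicatively on $W$. Since $F_b\le\lambda C+1$,
\begin{equation}\label{eq:local}
\ln Z_b(\cS)\ge\ln W(S)+\sum_{i\ \mathrm{soft}}F_b(L_i(S))-(\lambda C+1)\Pi(S)
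\end{equation}
whenever $\cS$ contains every configuration obtained from $S$ by flipping soft bits.

Take $S=\one$. By (\ref{eq:sym}) and (\ref{eq:elem}),
\begin{equation}\label{eq:soft}
\Pp(L\le\tau)=O(\eps^{3/4}),\qquad \E[F_b(L);\,L>\tau]=O(\eps^{5/4}).
\end{equation}
The first estimate allows $\cS=\cF$. Two adjacent bits are both soft with probability at most $e^\tau\E e^{-(L_i+L_j)/2}\le e^\tau B^{9C/5}$, by (\ref{eq:exp}) and $\E e^{-\lambda J}=1$. Thus $\E\Pi(\one)=N\Ot(\eps^{13/10})$. Markov's inequality and Lemma \ref{lem:conc} finish the proof.
\end{proof}

\subsection{Spin glass solution}\label{sec:sg}

\begin{proposition}\label{prop:G}
W.h.p.\ $\phi_b(\cG)=\ln2-\E(1-r)+O(\eps^{7/6})$.
\end{proposition}

For $b=1$ we have $r=1$, and this is the PARA value. The proof uses the fact that the message has almost no effect on configurations in $\cG$, which we now make precise.

The \emph{view} of $S$ is the array $(v_i)_{i\le N}$, where $v_i\in\{\pm1\}^C$ lists the labels $u_a(S)$ at the sockets of bit $i$. It determines $W(S)$ and all the fields $L_i(S)$. Its \emph{type} $\nu$ is the empirical distribution of the $v_i$. Two configurations have a joint view, with labels in $\{\pm1\}^2$, and a joint type.

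Let $q_t$ be the law of a sign that equals $-1$ with probability $t$, and let $D$ denote relative entropy. Under the auxiliary law $\Pp_0$, the labels of each of $n\in\{1,2\}$ configurations are drawn independently from $q_p$, independently of the code. If the labels have frequencies $f$ on the checks, they are arranged uniformly on the sockets of the bits. Stirling's formula then gives, uniformly over realizable types $\nu$ with label frequencies $f$,
\begin{equation}\label{eq:type}
\Pp_0(\text{type }\nu)=\exp\Bigl(-N\bigl[\alpha D(f\|q_p^{\otimes n})+D(\nu\|f^{\otimes C})\bigr]+o(N)\Bigr).
\end{equation}

\begin{lemma}\label{lem:dec}
Let $S^1,\dots,S^n\in\cG$ with $n\in\{1,2\}$, and for $n=2$ suppose that $|S^1\cdot S^2|\le m_*N$. Let $0\le\Psi\le1$ be a function of the joint view. Then
\[
\E\bigl[W(S^1)\cdots W(S^n)\Psi\bigr]\le e^{\eps^3N+o(N)}\,\E_0[\Psi;\mathcal T]+\poly\,e^{-c\eps^{1/2}N},
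\]
where $\mathcal T$ is the event that the label frequencies are within $A\eps^{1/4}$ of $q_p^{\otimes n}$.
\end{lemma}

The proof is in Appendix \ref{app:A}. Below, $\E_t$ denotes the average over $v\sim q_t^{\otimes C}$, with $L=\lambda\sum_kv_k$ and $\lambda=\lambda(p)$ kept fixed.

\begin{proof}[Proof of the upper bound in Proposition \ref{prop:G}]
Let $b<\infty$ and let $\mu$ be the Gibbs measure conditioned on $\cG$. Write $H$ for entropy and $\pi_i(S)$ for the $\mu$-probability of $S_i$ given the other spins. Apply Jensen's inequality and then Han's inequality $\sum_iH(S_i\mid S_j,\,j\ne i)\le H(\mu)$, which follows from the chain rule \cite{han}. This gives
\begin{align}
\ln\sum_{S\in\cG}W(S)\prod_i\pi_i(S)^{1-1/b}
&\ge\langle\ln W\rangle_\mu+H(\mu)-\Bigl(1-\frac1b\Bigr)\sum_iH(S_i\mid S_j,\,j\neq i)\nonumber\\
&\ge\langle\ln W\rangle_\mu+\frac1bH(\mu)=\ln Z_b(\cG).
\end{align}
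For a simple code and $|m(S)|\le m_*-2/N$, we have $\pi_i^{1-1/b}=\psi(L_i)$, where
\[
\psi(L)=(1+e^{-bL})^{-(1-1/b)}\le1 .
\]
For the remaining $S\in\cG$ we use $\pi_i\le1$. By (\ref{eq:crude}) their total weight is w.h.p.\ at most $2^Ne^{-Nm_*^2/5}$. Hence, w.h.p.\ on simple codes,
\begin{equation}\label{eq:han}
Z_b(\cG)\le\sum_{S\in\cG}W(S)\prod_i\psi(L_i(S))+2^Ne^{-Nm_*^2/5}.
\end{equation}
Letting $b\to\infty$ at fixed $N$ extends this to $b=\infty$, with $\psi=1,\frac12,0$ for $L>0$, $L=0$, $L<0$.

We now apply Lemma \ref{lem:dec}, equation (\ref{eq:type}), and the inequality $\E_\nu\ln\psi-D(\nu\|q_t^{\otimes C})\le\ln\E_t\psi$. The mean of the sum in (\ref{eq:han}) is at most
\[
2^Ne^{o(N)}\Bigl[e^{\eps^3N}\max_{|t-p|\le A\eps^{1/4}}(\E_t\psi)^N+e^{-c\eps^{1/2}N}\Bigr].
\]
A direct calculation gives
\[
e^{L/2}\psi(L)+e^{-L/2}\psi(-L)=\bigl(2\cosh(bL/2)\bigr)^{1/b}=2\cosh(L/2)\,r(L).
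\]
By (\ref{eq:sym}) this implies $\E_p(1-\psi)=\E(1-r)=O(\eps)$. The ratio $q_t^{\otimes C}/q_p^{\otimes C}$ is $1+\Ot(\eps^{1/4})$, so $\ln\E_t\psi\le-\E(1-r)+\Ot(\eps^{5/4})$. Markov's inequality completes the bound.
\end{proof}

For the lower bound we construct a single glassy state. Counting representatives of states instead of all configurations is an idea from random constraint satisfaction \cite{cop,dss}. Combining a weak second moment bound with concentration is due to Frieze \cite{frieze}.

\begin{proof}[Proof of the lower bound in Proposition \ref{prop:G}]
We look for a local minimum of the energy whose view has type close to
\begin{equation}
\nu(v)=\frac{q_t^{\otimes C}(v)\,\chi(L)}{\zeta},\qquad
\chi(L)=\begin{cases}e^{F_b(L)},&L>0,\\[2pt] \frac12e^{F_b(0)},&L=0,\\[2pt] 0,&L<0,\end{cases}
\qquad \zeta=\E_t\chi ,
\end{equation}
where $t$ is a point of the window to be chosen. We have $\chi\le2$ and $|\chi-1|\le e^{-L/2}$, and $|\ln\chi|\le e^{-L/2}$ for $L\ge0$. Also $\E_te^{-L/2}=O(\eps)$. Therefore $\nu$ is within total variation $O(\eps)$ of $q_t^{\otimes C}$, $\E_\nu e^{-L/2}=O(\eps)$, and (\ref{eq:soft}) holds under $\nu$. By (\ref{eq:sym}) we have $\E_p\chi=\E r$, so
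\begin{equation}\label{eq:zeta}
\ln\zeta=-\E(1-r)+\Ot(\eps^2).
\end{equation}

The law $\nu$ is exchangeable. Let $q_f$ be its one-coordinate marginal, so that $f=t+O(\eps)$, and put $\nu^0=\nu(L=0)=O(\eps)$. Then
\begin{equation}\label{eq:KL}
D(\nu\|q_f^{\otimes C})=D(\nu\|q_t^{\otimes C})-C\,D(q_f\|q_t)=\E_\nu\ln\chi-\ln\zeta+\Ot(\eps^2)=O(\eps).
\end{equation}
Define
\[
\Sigma=\ln2-\alpha I(f)-D(\nu\|q_f^{\otimes C}).
\]
At the two ends $t=p_S\pm K\eps$ of the window, $\Sigma-\nu^0\ln2=\pm\alpha\lambda K\eps+O(\eps)$. By continuity we may choose $t$ so that
\begin{equation}\label{eq:tune}
\Sigma=\nu^0\ln2+\eps^{7/6}.
\end{equation}

Choose realizable types $\nu_N\to\nu$ supported on $L\ge0$. This is done by rounding $N\nu$ and then altering fewer than $K$ vectors, so that the number of minus signs is divisible by $K$. Call $S$ \emph{good} if
\begin{enumerate}
\item[(a)] $\sum_iS_i=0$ and the view of $S$ has type $\nu_N$;
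\item[(b)] for each $u=\pm1$, the average spin on the sockets with label $u$ is at most $\eps$ in absolute value;
\item[(c)] $\Pi(S)\le\eps^{5/4}N$.
\end{enumerate}
All good configurations have the same weight $w$, and
\begin{equation}\label{eq:w}
N^{-1}\ln w=\alpha I(f)-\alpha D(q_f\|q_p)+o(1),\qquad D(q_f\|q_p)=\Ot(\eps^2).
\end{equation}
In Appendix \ref{app:B} we show that their number $X$ satisfies
\begin{equation}\label{eq:mom}
\E X\ge e^{N\Sigma-o(N)},\qquad \E X^2\le e^{N(2\Sigma+\eps^3)+o(N)} .
\end{equation}
By the Cauchy--Schwarz inequality, a good configuration exists with probability at least $e^{-2\eps^3N}$.

A good configuration has $O(\eps^{3/4})N$ soft bits, so (\ref{eq:local}) applies to it with $\cS=\cG$. It gives
\[
\phi_b(\cG)\ge\alpha I(f)+\E_\nu F_b-\Ot(\eps^{5/4}).
\]
By the definition of $\chi$ we have $\E_\nu F_b=\E_\nu\ln\chi+\nu^0\ln2$. Equations (\ref{eq:KL}) and (\ref{eq:tune}) then give
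\[
\alpha I(f)+\E_\nu F_b=\ln2+\ln\zeta-\eps^{7/6}+\Ot(\eps^2).
\]
By Lemma \ref{lem:conc}, the resulting bound holds w.h.p.\ after a further loss of $\Ot(\eps^{3/2})$. Together with (\ref{eq:zeta}) this proves the proposition.
\end{proof}

\subsection{Shannon's limit at finite $K$}\label{sec:shannon}

\begin{theorem}\label{thm:main}
There is $K_0=K_0(\alpha_0,\alpha_1)$ such that the following holds for all $K\ge K_0$, $C/K\in[\alpha_0,\alpha_1]$, $b\in[1,\infty]$ and $p\in(0,1/2)$, with $p_K(b)$ given by (\ref{eq:pK}).
\begin{enumerate}
\item[(i)] If $p\le p_K(b)-\eps^{8/7}$, then w.h.p.\ all but an exponentially small part of the Gibbs measure lies on $m\ge1-2K^{-3}$. For even $K$, replace $m$ by $|m|$.
\item[(ii)] If $p\ge p_K(b)+\eps^{8/7}$, then w.h.p.\ all but a vanishing part of the Gibbs measure lies on $|m|\le\eps^{1/3}$.
\item[(iii)] If $p\ge p_K(1)+\eps^{8/7}$, then the magnetization of the output of any decoder tends to zero in probability.
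\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Inside the window.} Since $0\le G_b\le G_1\le\eps$ at $p_S$, the points $p_K(b)\pm\eps^{8/7}$ lie in the window. The function $F_b+1-r$ is bounded by $e^{-L/2}$ and its slope by $2e^{-L/2}$, so $G_b$ varies by $\Ot(\eps^2)$ across the window. Propositions \ref{prop:F} and \ref{prop:G}, with (\ref{eq:window}), give w.h.p.
\[
\phi_b(\cF)-\phi_b(\cG)=\alpha I(p)-\ln2+G_b+O(\eps^{7/6})=\alpha\lambda(p_S)\bigl(p_K(b)-p\bigr)+O(\eps^{7/6}).
\]
By Lemma \ref{lem:crude}, $Z_b(\cI_1\cup\cI_2)$ is exponentially smaller than $W(\one)\le Z_b(\cF)$. As $\eps^{7/6}\ll\eps^{8/7}$, this proves (i) and (ii) inside the window.

\emph{Lower noise.} Let $p_1=p_S-K\eps$. At this noise level $\alpha I(p_1)>\ln2$, while (\ref{eq:crude}) gives $Z_1(\cG)\le2^Ne^{o(N)}$ w.h.p. With Lemma \ref{lem:crude} it follows that
\[
\sum_{\cI_1\cup\cI_2\cup\cG}\exp\Bigl(-\lambda(p_1)\sum_{a\ \mathrm{odd}}J_a\Bigr)
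\]
is w.h.p.\ exponentially small. The couplings at $p<p_1$ are obtained by changing some $J_a$ from $-1$ to $+1$, which cannot increase any term. Every term is below one, so replacing $\lambda(p_1)$ by the larger number $b\lambda(p)$ cannot increase it either. The new sum bounds the Gibbs weight of $\cI_1\cup\cI_2\cup\cG$, which proves (i).

\emph{Higher noise.} Take $b=1$ and $p=p_K(1)+\eps^{8/7}$, where we have shown that the posterior concentrates on $\cG$. The quantity $2^{-N}\sum_SW(S)$ is the likelihood ratio of the received word with respect to the uniform law. It is therefore less than $e^{-yN}$ with probability at most $e^{-yN}$, for every $y>0$. Comparing with (\ref{eq:crude}) shows that $\E\langle m^2\rangle\to0$.

Return to the original variables and let $\hat\xi$ be any estimate. Given the received word, $\xi$ is a sample from the posterior. Hence
\[
\E\,m(\hat\xi)^2=\E\frac1{N^2}\sum_{i,j}\hat\xi_i\hat\xi_j\langle S_iS_j\rangle
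\le\Bigl(\E\frac1{N^2}\sum_{i,j}\langle S_iS_j\rangle^2\Bigr)^{1/2}=\bigl(\E\langle m^2\rangle\bigr)^{1/2}\to0 .
\]
A receiver can simulate a noisier channel by adding noise, so the same holds for all larger $p$. This proves (iii). Sampling from a Gibbs measure is one possible decoder, so (iii) also gives the rest of (ii).
\end{proof}

Since $p_K(b)\to p_S$ uniformly in $b$, the vertical line of \cite{vsk} is correct in the limit $K\to\infty$, including the part where its stability was in question.

\subsection{Shape of the boundary}

\begin{corollary}\label{cor}
With $\lambda,\theta,B$ evaluated at $p_S$, and uniformly in $b$,
\begin{equation}
p_K(b)-p_S=\frac{g_b+O(1/C)}{\alpha\lambda}\sqrt{\frac2{\pi C}}\;B^C,\qquad
g_b=\sum_{\ell\equiv C\ (\mathrm{mod}\ 2)}e^{\lambda\ell/2}\,(F_b+1-r)(\lambda\ell).
\end{equation}
The coefficient $g_b$ is strictly decreasing in $b$, and
\begin{equation}
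g_\infty=\frac{B(\theta+\lambda)}{2\theta^2}\quad(C\text{ odd}),\qquad
g_\infty=\frac{\theta+\lambda B^2}{2\theta^2}\quad(C\text{ even}).
\end{equation}
In particular, fix $1\le b<b'\le\infty$. For all large $K$ there is an interval of noise levels above $p_S$, of length at least a constant times $\eps/\sqrt C$, in which the system is FERRO at $b$ and is not FERRO at $b'$.
\end{corollary}

\begin{proof}
We have
\[
\Pp(L=\lambda\ell)=B^Ce^{\lambda\ell/2}\,2^{-C}\binom{C}{(C-\ell)/2},\qquad
2^{-C}\binom{C}{(C-\ell)/2}=\sqrt{\frac2{\pi C}}\Bigl(1+O\Bigl(\frac{1+\ell^2}C\Bigr)\Bigr).
\]
Since $e^{L/2}(F_b+1-r)\le(1+|L|)e^{-|L|/2}$, the expansion can be summed term by term.

The number $r\le1$ is the ratio of the $b$-norm to the $1$-norm of $(1,e^{-L})$, so it decreases strictly with $b$. The function $x-1-\ln x$ is strictly decreasing on $(0,1]$. Hence $F_b+1-r=F_1-(r-1-\ln r)$ decreases strictly with $b$.

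For $b=\infty$, pairing $\ell$ with $-\ell$ gives $g_\infty=\sum_{\ell>0}(1+\lambda\ell)e^{-\lambda\ell/2}$ over $\ell\equiv C$ (mod 2), plus $\frac12$ if $C$ is even. Summing with $\sinh(\lambda/2)=\theta/B$ and $\cosh(\lambda/2)=1/B$ gives the stated values. The last claim follows from Theorem \ref{thm:main}, because $\eps^{8/7}\ll\eps/\sqrt C$.
\end{proof}

The two ends of the boundary have simple forms. Let
\[
p_{\rm rep}=\Pp(L<0)+\tfrac12\Pp(L=0)
\]
be the error probability of the repetition code of length $C$. At Nishimori's temperature, $G_1=\E\ln(1+e^{-L})$ is the conditional entropy of that code. At zero temperature, $G_\infty=p_{\rm rep}+\E\max(-L,0)$.

\section{Decoding Performance}\label{sec:dec}

Decoding beyond $p_S$ is compatible with Shannon's theorem because a fraction of the bits remains wrong. Such error floors are well known for codes with sparse generator matrices \cite{mackay}. We now find this fraction throughout the FERRO phase for the estimate $\hat\xi_i=\mathrm{sign}\langle S_i\rangle$, with ties broken by a fair coin. We take $K$ odd, since for even $K$ the averages vanish by symmetry.

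\begin{theorem}
Let $K\ge K_0$ be odd, $b\in[1,\infty]$ and $p\le p_K(b)-\eps^{8/7}$. The bit error rate is
\[
p_e=p_{\rm rep}+\Ot(B^{9C/5})+o(1).
\]
Every code, linear or not, in which each message bit influences at most $C$ transmitted bits has $p_e\ge p_{\rm rep}$ under every decoder.
\end{theorem}

Since $p_{\rm rep}\ge cB^{C+1}/\sqrt C$, the relative excess over $p_{\rm rep}$ is exponentially small in $K$.

\begin{proof}
For the lower bound, reveal all message bits except $\xi_i$. The two remaining codewords differ in at most $C$ positions, so no test between them has error below $p_{\rm rep}$.

For the upper bound we use the gauged variables and a simple code satisfying (\ref{eq:exp}). Removing a component $\gamma$ from $\Lambda$ is injective and divides the Gibbs weight by $\rho(\gamma)^b$. The Gibbs probability that $\gamma$ is a component is therefore at most
\[
\frac{\rho(\gamma)^b}{1+\rho(\gamma)^b}\le\sqrt{\rho(\gamma)},
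\]
with the case $b=\infty$ obtained as a limit.

Suppose that $\ell_i(\one)>0$. Then $\{i\}$ is a component with probability at most $1/(1+e^\lambda)=p$. An error at $i$ thus requires Gibbs probability at least $\frac12-p$ for the event that either $S\notin\cF$ or $i$ lies in a component of size at least two. By Theorem \ref{thm:main}(i), estimate (\ref{eq:drop}) and Markov's inequality, the expected fraction of such bits is $\Ot(B^{9C/5})+o(1)$. Estimate (\ref{eq:drop}) remains valid below the window, where $B$ is smaller.

The event $\ell_i(\one)=0$ is determined by the received word and the other message bits. Given these, $\xi_i$ is uniform on that event, so any decoder errs there with probability $\frac12$. The bits with $\ell_i(\one)<0$ contribute at most $\Pp(L<0)$. Adding the three contributions proves the theorem.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have located the FERRO boundary of regular Sourlas codes for large finite $K$, at all temperatures from zero to $T_N$, with an error exponentially smaller than its distance from Shannon's noise level. The correction comes from rare weakly held spins. They enter the FERRO free energy through $\E F_b$ and the SG free energy through $\ln\E r$. The first is a quenched average, while the second is annealed because the glass can choose among many states. This difference produces the term $r-1-\ln r$ and bends the boundary.

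The analysis has limits. Our estimates require a very large $K_0$, which we have not computed, and they do not resolve the transition inside the interval of width $2\eps^{8/7}$. Between $p_K(b)$ and $p_K(1)$ we show that Gibbs samples have exponentially small magnetization. We do not show that it is exactly zero, nor do we treat the signs of the thermal averages there. All results concern equilibrium and provide no efficient decoder. Formula (\ref{eq:pK}) has an obvious analogue for other symmetric channels, including the Gaussian one, but we have proved it only for the binary symmetric channel.

\appendix

\section{Averaging over Codes}\label{app:A}

Given the code, the labels $u_a=J_aS_a$ have law $\prod_a\frac12(1+\theta u_aS_a)$. The labels of a second configuration are then $u'_a=u_aS_aS'_a$. Each factor $W$ turns the uniform law on its labels into $q_p^{\otimes M}$. Hence, for any function $\Psi$ of the code and the labels,
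\begin{equation}\label{eq:Y}
\E\bigl[W(S^1)\cdots W(S^n)\Psi\bigr]=\E_0[Y\Psi],\qquad Y=\prod_ay_a,
\end{equation}
where $y_a=1+\theta u_aS_a$ for $n=1$, and for $n=2$
\[
y_a=(1+\theta u_aS_a)(1+u_au'_aS_aS'_a)=1+\theta u_aS_a+\theta u'_aS'_a+u_au'_aS_aS'_a .
\]
Under $\Pp_0$, given the labels and the view, the matching is uniform within each class of sockets with the same label, independently between classes.

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Mark each socket by its $n$ spins and its $n$ labels. Call the view \emph{balanced} if every mark has frequency within $\eps^{1/4}$ of its probability under $(\text{uniform})\otimes q_p^{\otimes n}$. A balanced view satisfies $\mathcal T$.

For a balanced view, the averages of $S$, $S'$ and $SS'$ within each label class are $O(\eps^{1/4})$. Applying Lemma \ref{lem:iid} to each class gives
\[
\E_0[Y\mid\text{labels, view}]\le\poly\bigl(1+3(A\eps^{1/4})^K\bigr)^M\le e^{\eps^3N+o(N)} .
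\]
This yields the first term of the lemma.

For the unbalanced views we use $\Psi\le1$ and apply Lemma \ref{lem:iid} to the spins alone. The checks become independent, each weighted by $y_a$, with $\E y_a=1+O(m_*^K)$. Given the mark of one socket, the mean of $y_a$ is $1+O(m_*^{K-1})$. After normalization, that mark therefore has a law within $O(m_*)$ of $(\text{uniform})\otimes q_p^{\otimes n}$, and $m_*\ll\eps^{1/4}$.

The frequency of each of the at most $16$ marks is an average of $M$ independent variables in $[0,1]$. By Hoeffding's inequality the unbalanced views contribute at most
\[
\poly\bigl(1+O(m_*^K)\bigr)^Me^{-M\eps^{1/2}/2},
\]
which is the second term.
\end{proof}

\section{Counting Local Minima}\label{app:B}

We prove (\ref{eq:mom}). By (\ref{eq:type}), (\ref{eq:w}) and the definition of $\Sigma$,
\begin{equation}\label{eq:base}
\binom N{N/2}w^{-1}\,\Pp_0(\text{type }\nu_N)=e^{N\Sigma+o(N)},\qquad\text{and}\qquad 2^N/w=e^{N\Ot(\eps)} .
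\end{equation}

\subsection{First moment}

Fix $S$ with $\sum_iS_i=0$. By (\ref{eq:Y}) and (\ref{eq:base}) it suffices to show that
\begin{equation}\label{eq:first}
\E_0[Y;\ \text{(b) and (c)}\mid\text{type }\nu_N]\ge e^{-o(N)} .
\end{equation}
Given the type, the vectors $v_i$ are assigned to the bits uniformly at random. So w.h.p.\ the pairs $(S_i,v_i)$ have frequencies within $o(1)$ of $(\text{uniform})\otimes\nu$, and in particular (b) holds. Fix such a view.

Mark each socket by its spin and by whether it is soft. In the class with label $u$, which serves $M_u$ checks, the marks have limiting law $\pi_u$. Under $\pi_u$ the spin is uniform and independent of softness, and the probability of being soft is $O(\eps^{3/4})$. Define a law on $K$-tuples of marks by
\[
Q_u=(1+\theta uS_a)\,\pi_u^{\otimes K}.
\]
All its one-socket marginals equal $\pi_u$, and its soft marks are independent.

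Tuple frequencies converging to $Q_u$ can be realized with the given sockets: round down slightly and group the $o(N)$ remaining sockets arbitrarily. By Stirling's formula they occur with probability
\[
\exp\bigl(-M_uD(Q_u\|\pi_u^{\otimes K})+o(N)\bigr).
\]
On this event the checks of the class contribute to $Y$ the factor
\[
\exp\bigl(M_u\E_{Q_u}\ln(1+\theta uS_a)+o(N)\bigr)=\exp\bigl(M_uD(Q_u\|\pi_u^{\otimes K})+o(N)\bigr).
\]
The two exponents cancel. On the same event $\Pi(S)=N\Ot(\eps^{3/2})$, so (c) holds. This proves (\ref{eq:first}).

\subsection{Second moment}

We sum the probability that $S$ and $S'$ are both good over pairs with $\sum_iS_i=\sum_iS_i'=0$. The sum is split according to the region containing $\sigma=(S_iS'_i)_{i\le N}$. For even $K$, $S'$ is good exactly when $-S'$ is, so the omitted mirror region costs only a factor two.

\paragraph{Nearly orthogonal pairs, $\sigma\in\cG$.}
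Apply Lemma \ref{lem:dec} with $n=2$ and with $\Psi$ the indicator that both views have type $\nu_N$. After multiplication by $4^Nw^{-2}$, its second term is at most one, by (\ref{eq:base}).

In the first term we sum (\ref{eq:type}) over polynomially many joint types. By compactness we may replace them, at a cost $e^{o(N)}$, by couplings $\nu_2$ of $\nu$ with itself. The label law $f_2$ of such a coupling has marginals $q_f$. Write $\mathrm{MI}$ for the mutual information of a coupling. Then
\begin{align*}
D(f_2\|q_p^{\otimes2})&=2D(q_f\|q_p)+\mathrm{MI}(f_2),\\
D(\nu_2\|f_2^{\otimes C})&=2D(\nu\|q_f^{\otimes C})+\mathrm{MI}(\nu_2)-C\,\mathrm{MI}(f_2).
\end{align*}
The contribution of $\nu_2$ is therefore at most
\begin{equation}\label{eq:pair}
\exp\Bigl(N\bigl[2\Sigma+\eps^3+(C-\alpha)\mathrm{MI}(f_2)-\mathrm{MI}(\nu_2)\bigr]+o(N)\Bigr).
\end{equation}

Let $\eta(u)$ be the label standardized to mean zero and variance one under $q_f$. Then
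\[
f_2(u,u')=q_f(u)q_f(u')\bigl(1+\kappa\,\eta(u)\eta(u')\bigr),
\]
with $\kappa=O(\eps^{1/4})$ on $\mathcal T$. Taylor expansion gives $\mathrm{MI}(f_2)\le\kappa^2/2+A|\kappa|^3$.

Put $U=\sum_{k=1}^C\eta(v_k)\eta(v'_k)$. It satisfies $|U|\le AC$ and has mean $C\kappa$ under $\nu_2$. Under $\nu\otimes\nu$ its mean is zero and its second moment is
\[
\sum_{j,k}\bigl(\E_\nu\,\eta(v_j)\eta(v_k)\bigr)^2=C+O(C^2\eps^2),
\]
because $\nu$ is within $O(\eps)$ of $q_t^{\otimes C}$ and $t=f+O(\eps)$. The variational formula for relative entropy gives
\[
\mathrm{MI}(\nu_2)\ge C\kappa^2-\ln\E_{\nu\otimes\nu}e^{\kappa U}\ge\tfrac12C\kappa^2-O\bigl(C^2\eps^2\kappa^2+C^3|\kappa|^3\bigr).
\]
Hence
\[
\mathrm{MI}(\nu_2)-(C-\alpha)\mathrm{MI}(f_2)\ge\kappa^2\bigl(\alpha/2-\Ot(\eps^{1/4})\bigr)\ge0 .
\]
By (\ref{eq:pair}), these pairs contribute at most $e^{N(2\Sigma+\eps^3)+o(N)}$.

\paragraph{Intermediate pairs, $\sigma\in\cI_1\cup\cI_2$.}
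Two good configurations both have weight $w$. The probability that $S$ and $S'$ are good is thus bounded by each of
\[
w^{-1}\E\Bigl[W(S)\sqrt{W(S')/W(S)}\Bigr]\qquad\text{and}\qquad w^{-2}\E[W(S)W(S')].
\]
Use (\ref{eq:Y}) with $n=1$, and then Lemma \ref{lem:iid} with marks $(S_i,\sigma_i)$. Since $\sum_iS_i=\sum_iS_i\sigma_i=0$, the spin $S_i$ of a random socket is uniform and independent of $\sigma_i$. The factor $Y$ therefore averages to one.

What remains are the expressions estimated in Lemma \ref{lem:crude}, with $u$ in place of $J$ and $\sigma$ in place of $S$. The two regions contribute at most
\[
\poly\,2^Nw^{-1}e^{-cN/K^2}\qquad\text{and}\qquad\poly\,4^Nw^{-2}e^{-Nm_*^2/4}.
\]
By (\ref{eq:base}), both are below one for large $N$.

\paragraph{Close pairs, $\sigma\in\cF$.}
Let $\Lambda=\{i:\sigma_i=-1\}$ and $|\Lambda|=\delta N$. Call a socket of $\Lambda$ \emph{shared} if its check contains another socket of $\Lambda$. Let $s_i$ count the shared sockets of $i\in\Lambda$, and put $s=\sum_{i\in\Lambda}s_i$.

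The label of an unshared socket changes sign between $S$ and $S'$, so $\ell_i(S')\le-\ell_i(S)+2s_i$. If $S'$ is good then $\ell_i(S')\ge0$, and hence $s_i\ge\ell_i(S)/2$. For every $z\ge1$, the indicator that $S'$ is good is therefore at most $z^s\prod_{i\in\Lambda}z^{-\ell_i/2}$, where $\ell_i=\ell_i(S)$.

Condition on the labels and on a view of $S$ satisfying (a) and (b). In the class with label $u$, the sockets of $\Lambda$ have frequency $\delta_u\le A\delta$. Suppose that $K\delta_uz\le1$. With independent sockets, (b) and $y_a\le2$ show that one check contributes to $Yz^s$ a factor of mean at most
\[
1+\eps^K+2\sum_{j\ge2}\frac{(K\delta_uz)^j}{j!}\le1+\eps^K+A(K\delta z)^2 .
\]
By Lemma \ref{lem:iid}, (\ref{eq:Y}) and (\ref{eq:base}), the close pairs contribute at most $e^{N\Sigma+o(N)}$ times
\begin{equation}\label{eq:close}
\sum_{|\Lambda|\le K^{-3}N}e^{N[\alpha\eps^K+A(K\delta z)^2]}\prod_{i\in\Lambda}z^{-\ell_i/2},
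\end{equation}
where $z$ may depend on $\delta$. We split this sum at $\delta=K\eps$.

For $\delta\le K\eps$ take $z=\eps^{-2/5}$, so that $(K\delta z)^2=\Ot(\eps^{6/5})$. For $\ell\ge1$ we have $z^{-\ell/2}\le A\eps^{1/5}e^{-\lambda\ell/2}$. Since $\E_\nu e^{-L/2}=O(\eps)$,
\[
\sum_\Lambda\prod_{i\in\Lambda}z^{-\ell_i/2}\le\prod_i\bigl(1+z^{-\ell_i/2}\bigr)\le\exp\Bigl(N\bigl[\nu^0\ln2+O(\eps^{6/5})\bigr]\Bigr).
\]

For $K\eps<\delta\le K^{-3}$ take $z=e^\lambda$. Then
\[
\sum_{|\Lambda|=\delta N}\prod_{i\in\Lambda}e^{-L_i/2}\le\frac{\bigl(\sum_ie^{-L_i/2}\bigr)^{\delta N}}{(\delta N)!}\le\Bigl(\frac{A\eps}\delta\Bigr)^{\delta N}\le\Bigl(\frac AK\Bigr)^{\delta N}.
\]
Here $A(K\delta z)^2=O(\delta/K)$ and $\alpha\eps^K\ll\delta$, so each such size contributes less than one to (\ref{eq:close}).

Altogether (\ref{eq:close}) is at most $\exp\bigl(N[\nu^0\ln2+\Ot(\eps^{6/5})]\bigr)$. By the choice (\ref{eq:tune}) this is at most $e^{N\Sigma}$. The close pairs thus contribute at most $e^{2N\Sigma+o(N)}$, which completes the proof of (\ref{eq:mom}).

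\end{document}
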